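\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{On the existence of Fuchsian equations with prescribed exponents and local monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{rems}[tm]{Remarks}
\newtheorem{defi}[tm]{Definition}
\newtheorem{ex}[tm]{Example}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\E}{{\cal E}}
\newcommand{\HH}{{\cal H}}
\newcommand{\LL}{{\cal L}}
\newcommand{\pf}{{\em Proof:} }
\newcommand{\eop}{\hspace{2cm}$\Box$\medskip}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
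\begin{document}
\maketitle

\begin{abstract}
We consider the following problem: {\em for which exponents and which
conjugacy classes $C_j\subset GL(n,\C )$, assigned to given points
$a_1,\ldots ,a_k$ of the Riemann sphere, is there an irreducible scalar
Fuchsian equation of order $n$ with these exponents, with local monodromy in
the classes $C_j$, and with no other singular points?}

We answer it for all data, without genericity or non-resonance assumptions.
The equation exists if and only if the Fuchs relation holds, the Jordan
blocks dominate the multiplicities of the exponents at each point, and the
Deligne-Simpson problem is solvable for the classes $C_j$. Hence every
solvable Deligne-Simpson problem is solved by the monodromy of an equation
without additional apparent singularities. For rigid classes this was a
question of Katz, answered by Oshima. Our equation is obtained from the
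non-vanishing of a Segre class on a compact family of monodromy
representations.\\

{\bf Key words:} Fuchsian equation, Riemann scheme, apparent singularity,
middle convolution, spectral curve.

{\bf AMS classification index:} 34M03, 34M35, 34M50, 14H60
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Formulation of the problem}

Let $a_1,\ldots ,a_k$ be distinct points of $\PP ^1$ and let $S$ be their
complement. Consider a Fuchsian equation
\begin{equation}\label{eq}
y^{(n)}+b_1(x)y^{(n-1)}+\ldots +b_n(x)y=0
\end{equation}
which has no singular point in $S$. Its {\em exponents}
$e_{j,1},\ldots ,e_{j,n}$ at $a_j$ are the roots of the indicial equation in a
local coordinate $z$ centered at $a_j$. Their table is the {\em Riemann
scheme} of (\ref{eq}). They satisfy the {\em Fuchs relation}
\begin{equation}\label{fuchs}
\sum _{j=1}^k\sum _{i=1}^ne_{j,i}=(k-2)\frac{n(n-1)}{2}.
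\end{equation}
Choose a base point $x_0\in S$ and disjoint paths from it to the points $a_j$.
Continuation of the solutions around these points defines the monodromy
operators $M_j$. We number the paths so that
\begin{equation}\label{prod}
M_1\ldots M_k=I.
\end{equation}
The equation is {\em irreducible} if the operators $M_j$ have no common
invariant subspace other than $0$ and the whole space. The subject of this
paper is the following question.

{\em Given numbers $e_{j,i}$ and conjugacy classes $C_j\subset GL(n,\C )$, when
is there an irreducible equation (\ref{eq}), non-singular in $S$, with
exponents $e_{j,i}$ and with $M_j\in C_j$?}

If one asks only for an irreducible solution of (\ref{prod}) with
$M_j\in C_j$, one gets the {\em Deligne-Simpson problem (DSP)}. Such a solution
is always the monodromy of some Fuchsian equation. But this equation has in
general {\em apparent singularities} in $S$, i.e. singular points at which all
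solutions are holomorphic, and the monodromy determines its exponents only
modulo $\Z$. Already for $n=2$, $k=4$ a general solution of (\ref{prod})
requires an apparent singularity. One can also try to write the equation down
directly. Then exponents with integer differences lead to conditions on the
logarithmic terms of the solutions. In general these are non-linear equations
for the coefficients, and it is not clear that they are consistent.

The answer is Theorem~\ref{main}. The next two subsections contain the notions
needed for it.

\subsection{The local condition and the quantity $p$\label{data}}

For partitions $\kappa ,\mu$ we write $\kappa \leq \mu$ if they have the same
sum and $\kappa _1+\ldots +\kappa _s\leq \mu _1+\ldots +\mu _s$ for all $s$.
Set $\langle \mu \rangle =\sum _s(s-1)\mu _s$. For $\sigma \in \C ^*$ let
$\mu _j(\sigma )$ be the partition formed by the sizes of the Jordan blocks of
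$C_j$ with eigenvalue $\sigma$. Let $\kappa _j(\sigma )$ be the partition
formed by the multiplicities of the distinct numbers $e$ among
$e_{j,1},\ldots ,e_{j,n}$ for which $\exp (2\pi ie)=\sigma$.

\begin{defi}
The exponents at $a_j$ are {\em compatible} with $C_j$ if
$\kappa _j(\sigma )\leq \mu _j(\sigma )$ for all $\sigma$.
\end{defi}

For distinct exponents this only says that the numbers $\exp (2\pi ie_{j,i})$
are the eigenvalues of $C_j$.

Add the partitions $\mu _j(\sigma )$ part by part and call the result $\mu _j$.
This is the Jordan form with a single eigenvalue which corresponds to $C_j$ in
the sense of Kostov \cite{Ko1}. Its dual partition
$m_{j,1}\geq \ldots \geq m_{j,w_j}$ is the union of the duals of the
$\mu _j(\sigma )$. Let $\xi _{j,\nu}$ be the eigenvalue which contributes
$m_{j,\nu}$. A matrix $M$ belongs to $C_j$ exactly if
\begin{equation}\label{ranks}
\rk \prod _{\nu \leq r}(M-\xi _{j,\nu})=n-m_{j,1}-\ldots -m_{j,r},
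\qquad r=1,\ldots ,w_j.
\end{equation}
Set $r_j=n-m_{j,1}=\min _{\sigma}\rk (M-\sigma )$ and
\begin{equation}\label{defp}
d_j=\dim C_j=n^2-\sum _{\nu}m_{j,\nu}^2=n^2-n-2\langle \mu _j\rangle ,
\qquad p=1-n^2+\frac{1}{2}\sum _{j=1}^kd_j.
\end{equation}
If the DSP is solvable, then its solutions up to conjugacy form a manifold of
dimension $2p$, so that $p\geq 0$; see \cite{Si}, \cite{Ko1}. The case $p=0$ is
called {\em rigid}.

\subsection{Solvability of the Deligne-Simpson problem}

Consider the star-shaped graph with $k$ legs of lengths $w_j-1$. Write a
vector $\gamma$ of its root lattice as $(\gamma _{j,\nu})$, where
$\gamma _{j,0}$ is the central coordinate and $\gamma _{j,w_j}=0$. Let
$1-p(\gamma )$ be the value of the Tits form at $\gamma$, and set
$\xi ^{\gamma}=\prod _{j,\nu}\xi _{j,\nu}^{\gamma _{j,\nu -1}-\gamma _{j,\nu}}$.
Let $\alpha$ be the vector whose coordinates are $n$ and the ranks
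(\ref{ranks}); then $p(\alpha )=p$. In the following theorem the sufficiency is
due to Crawley-Boevey and Shaw \cite{CBS}, the necessity to Crawley-Boevey and
Hubery \cite[Theorem 1.1]{CBH} and, independently, to Shu \cite{Sh}.

\begin{tm}\label{dsp}
The DSP is solvable if and only if $\alpha$ is a positive root,
$\xi ^{\alpha}=1$, and $p(\alpha )>p(\gamma ^1)+\ldots +p(\gamma ^s)$ whenever
$\alpha =\gamma ^1+\ldots +\gamma ^s$, $s\geq 2$, with positive roots
$\gamma ^i$ such that $\xi ^{\gamma ^i}=1$.
\end{tm}

\subsection{The basic result}

\begin{tm}\label{main}
Let the points $a_j$, the numbers $e_{j,i}\in \C$ and the conjugacy classes
$C_j\subset GL(n,\C )$ be arbitrary. An irreducible Fuchsian equation of order
$n$, non-singular outside the points $a_j$, with exponents $e_{j,i}$ and with
$M_j\in C_j$, exists if and only if

{\em i)} the numbers $e_{j,i}$ satisfy the Fuchs relation (\ref{fuchs});

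{\em ii)} for every $j$ the exponents at $a_j$ are compatible with $C_j$;

{\em iii)} the DSP is solvable for the classes $C_j$.
\end{tm}

Theorem~\ref{dsp} makes the last condition explicit. None of the conditions
involves the positions of the points.

\begin{cor}\label{katz}
If the DSP is solvable for the classes $C_j$, then for any points $a_j$ one of
its solutions is the monodromy of a Fuchsian equation which is non-singular
outside these points.
\end{cor}

Indeed, choose at each point $n$ distinct exponents compatible with $C_j$.
Their total sum is an integer because $\prod \det C_j=1$. By integer shifts
which keep them distinct one achieves (\ref{fuchs}).

\begin{rems}
1) Katz asked in the introduction of \cite{Ka} whether every rigid local system
comes from a scalar equation without apparent singularities. Oshima \cite{Os}
proved that it does. This is the case $p=0$ of Corollary~\ref{katz}.

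2) The memoir \cite{Os} is the closest earlier work, also for $p>0$. It treats
{\em generalized Riemann schemes}, in which the exponents at $a_j$ form strings
$\lambda _{j,\nu},\lambda _{j,\nu}+1,\ldots ,\lambda _{j,\nu}+m_{j,\nu}-1$. The
local conditions are then linear in the coefficients. Oshima finds the
multiplicities for which such a scheme with generic $\lambda _{j,\nu}$ is
realized, constructs a universal equation, and studies its irreducibility for
special $\lambda _{j,\nu}$. Theorem~\ref{main} allows arbitrary gaps between
the exponents and prescribes the Jordan forms exactly.

3) Strings do not suffice for Corollary~\ref{katz}. For them (\ref{fuchs})
reads $\sum m_{j,\nu}\lambda _{j,\nu}=n+p-1$. If all $m_{j,\nu}$ are divisible
by $d$, then so is the right-hand side, hence
$\prod \xi _{j,\nu}^{m_{j,\nu}/d}=1$. For solvable classes this product can be
another root of unity, and for generic eigenvalues in the sense of \cite{Ko1}
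it must be another one if $d>1$.

4) The class $C_j=\{ I\}$ is allowed. So the theorem also decides the existence
of irreducible equations having apparent singularities at prescribed points
with prescribed exponents. For order $2$ and three non-apparent singularities
such equations were studied by Eremenko and Tarasov \cite{ET}; see also
\cite{Po} for $n=2$, $k=3$.
\end{rems}

\begin{ex}
Let $n=k=4$ and let each class be diagonalizable with two double eigenvalues.
Suppose that the product of these eight numbers is $-1$ and that they are
otherwise general. The DSP is solvable, but by 3) no equation has eight pairs
of exponents $\lambda ,\lambda +1$. Choose the eight numbers $\lambda$ with sum
$3/2$. Theorem~\ref{main} gives an irreducible equation without logarithmic
terms which has seven pairs $\lambda ,\lambda +1$ and one pair
$\lambda ,\lambda +2$.
\end{ex}

\subsection{Plan of the paper}

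An equation with given monodromy is a section of a vector bundle on $\PP ^1$.
In Section~\ref{local} we show that a lower bound for its exponents is imposed
by placing a jet of this section in a certain cone. In Section~\ref{families}
we define {\em good families} of solutions of the DSP and state that they exist
(Theorem~\ref{good}). In Section~\ref{proofmain} we deduce Theorem~\ref{main}:
some member of a good family has a section whose jets lie in the cones.

The rest of the paper proves Theorem~\ref{good}. Section~\ref{reduction} reduces
it to the case $\sum r_j\geq 2n$. In Section~\ref{deformation} we treat this
case by deforming a family of Higgs bundles, which is constructed in
Section~\ref{spectral}.

\section{Exponents and cones of jets\label{local}}

In this section the point $a_j$ is fixed and the index $j$ is omitted. Let
$M\in GL(V)$ have the class $C$. For each eigenvalue $\sigma$ choose one number
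$\lambda _{\sigma}$ with $\exp (2\pi i\lambda _{\sigma})=\sigma$. Let $R$ be
the operator with these eigenvalues for which $\exp (2\pi iR)=M$.

Let $y$ be a linear map from $V$ to the multivalued holomorphic functions on a
punctured disc, such that $y(v)$ becomes $y(Mv)$ after one turn. Then
$y(v)=f(z)z^Rv$ for a single-valued function $f$ with values in $V^*$. We call
$y$ {\em $\lambda$-regular} if $f$ is holomorphic at $0$. In this case
\[ f=\sum _{\sigma}\sum _{s\geq 0}f_{\sigma ,s}z^s,\qquad
f_{\sigma ,s}\in V_{\sigma}^*,\]
where $V_{\sigma}$ is the generalized eigenspace. The nilpotent operator
$N=R-\lambda _{\sigma}$ makes $V_{\sigma}^*$ a $\C [N]$-module of type
$\mu (\sigma )$. Denote by $U_{\sigma ,s}$ the submodule generated by
$f_{\sigma ,0},\ldots ,f_{\sigma ,s}$, and set $U_{\sigma ,-1}=0$.

\begin{lm}\label{exponents}
If $y$ is $\lambda$-regular and injective, then its image is the solution space
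of an equation of order $n$ with a regular singularity at $0$. Its exponents
are the numbers $\lambda _{\sigma}+s$, $s\geq 0$, with multiplicities
$\dim U_{\sigma ,s}/U_{\sigma ,s-1}$.
\end{lm}

\pf The coefficients of the equation are ratios of Wronskians, and the
solutions have moderate growth. By the method of Frobenius
\cite[Chapter XVI]{In}, the number of exponents in $\rho +\Z _{\geq 0}$ is the
dimension of the space of solutions lying in $z^{\rho}\C \{ z\} [\log z]$. For
$v\in V_{\sigma}$ one has
\[ y(v)=z^{\lambda _{\sigma}}\sum _{s,r\geq 0}f_{\sigma ,s}(N^rv)\,
z^s\frac{(\log z)^r}{r!}.\]
This lies in $z^{\lambda _{\sigma}+s}\C \{ z\} [\log z]$ exactly if $v$ is
annihilated by $U_{\sigma ,s-1}$.\eop

Now fix $\sigma$ and omit it too. Let $k_0,\ldots ,k_{s_0}$ be non-negative
integers with sum $m=\dim V_{\sigma}$, and let $\kappa$ be the partition formed
by them. Set
\[ Z^{\circ}=\{ (f_0,\ldots ,f_{s_0})\in (V_{\sigma}^*)^{s_0+1}~:~
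\dim U_s=k_0+\ldots +k_s~{\rm for~all}~s\leq s_0\} .\]

\begin{lm}\label{cone}
The set $Z^{\circ}$ is non-empty if and only if $\kappa \leq \mu$. In this case
its codimension is $\sum _ssk_s-\langle \mu \rangle$.
\end{lm}

\pf The set is defined over $\Z$ by rank conditions, so it suffices to count its
points over all finite fields ${\bf F}_q$. We use Hall's theorem
\cite[II.(4.3)]{Ma} for a cyclic quotient. In a module of type $\rho$, the
number of submodules of type $\tau$ with cyclic quotient of length $r$ is a
monic polynomial in $q$ of degree $\langle \rho \rangle -\langle \tau \rangle$
if $\rho /\tau$ is a horizontal strip of length $r$, and is $0$ otherwise.

Consider the chains $U_0\subset \ldots \subset U_{s_0}=V_{\sigma}^*$ with cyclic
quotients of lengths $k_s$. It follows that they exist exactly if the Kostka
number $K_{\mu \kappa}$ is positive, i.e. if $\kappa \leq \mu$, and that their
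number is then a polynomial of degree $\langle \mu \rangle$. For a given chain,
$f_s$ is any element of $U_s$ which generates $U_s/U_{s-1}$. Hence
$\dim Z^{\circ}=\langle \mu \rangle +\sum _s\dim U_s$. Finally,
$\sum _s(m-\dim U_s)=\sum _ssk_s$.\eop

\begin{rem}\label{bound}
Let $Z$ be an irreducible component of greatest dimension of the closure of
$Z^{\circ}$. It is a cone, invariant under the connected group of automorphisms
of the module $V_{\sigma}^*$. On $Z$ one has $\dim U_s\leq k_0+\ldots +k_s$.
Suppose that $y$ is injective and that $(f_0,\ldots ,f_{s_0})\in Z$. By
Lemma~\ref{exponents}, the exponents of $y$ belonging to $\sigma$ have the sum
\[ m\lambda _{\sigma}+\sum _{s\geq 0}(m-\dim U_s)\geq
m\lambda _{\sigma}+\sum _ssk_s.\]
Equality holds only if each $\lambda _{\sigma}+s$ has multiplicity $k_s$.
\end{rem}

\section{Good families\label{families}}
\subsection{Neutral automorphisms and loops}

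Let $T$ be a compact connected manifold. Vector bundles over $T$ are complex and
smooth, and cohomology is taken with rational coefficients.

\begin{defi}
A bundle over $T$ is {\em neutral} if its Chern character is equal to its rank.
An automorphism $G$ of a bundle is {\em neutral} if its conjugacy class is the
same at all points and all the bundles $\Ker (G-\sigma )^r$ are neutral.
\end{defi}

If two terms of a short exact sequence of bundles are neutral, then so is the
third.

\begin{lm}\label{restrict}
Let $G$ be an automorphism of a bundle $W$ of rank $w$. Let $G-I$ have constant
rank $r$, and let $G_1$ be the restriction of $G$ to $\im (G-I)$.

1) For given $w$ the conjugacy classes of $G$ and $G_1$ determine each other.
The dimension of the first exceeds that of the second by $2r(w-r)$.

2) $G$ is neutral if and only if $W$ and $G_1$ are neutral.
\end{lm}

\pf The Jordan form of $G_1$ arises from that of $G$ by shortening by one all
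$w-r$ blocks with eigenvalue $1$. So the dimension of the centralizer drops by
$(w-r)^2$, which gives 1). Part 2) follows from
$\Ker (G-\sigma )^s=\Ker (G_1-\sigma )^s$ for $\sigma \neq 1$ and from
$\im (G-I)^{s+1}=\im (G_1-I)^s$.\eop

A loop $g(s)$, $s\in [0,1]$, of automorphisms of a bundle $V$ over $T$ defines
by clutching a bundle over $T\times S^2$. The Chern character of the latter has
the form $\ch V+\Theta \cdot [pt]$ with $\Theta \in H^{\rm even}(T)$. Denote by
$\beta (g)$ the sum of the components of $\Theta$ of positive degree. The class
$\beta (g)$ depends only on the homotopy class of $g$. It is additive for direct
sums, for pointwise products and for concatenation of loops. For a scalar loop
$\Theta$ is an integer multiple of $\ch V$.

By a {\em polynomial path} in $G$ we mean a path of invertible operators
$q_s(G)$, where $q_s$ is a continuous path of polynomials with complex
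coefficients. If $G$ is neutral, then
\begin{equation}\label{polyloop}
\beta (g)=0~~\mbox{for every closed polynomial path $g$ in $G$.}
\end{equation}
Indeed, on each generalized eigenbundle of $G$ the loop is homotopic to a scalar
one.

\subsection{The class of a family}

\begin{defi}
A {\em neutral family} for the classes $C_j$ is a bundle $V$ over $T$ with
neutral automorphisms $M_j$ which form at each point of $T$ an irreducible
solution of (\ref{prod}) with $M_j\in C_j$. Its {\em class} is $\beta (g)$ for
the loop
\begin{equation}\label{loop}
g(s)=P_1(s)\ldots P_k(s),
\end{equation}
where $P_j$ is a polynomial path in $M_j$ from $I$ to $M_j$. The family is
{\em good} if $\beta (g)\in H^2(T)$ and $\beta (g)^p\neq 0$.
\end{defi}

By (\ref{polyloop}) the class does not depend on the paths $P_j$. If $p=0$, then
a single solution of the DSP is a good family over a point.

\begin{tm}\label{good}
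If the DSP is solvable for the classes $C_j$, then there is a good family for
them.
\end{tm}

Here is the meaning of the class. Choose numbers $\lambda _{j,\sigma}$ and
operators $R_j$ as in Section~\ref{local}. For $t\in T$ the tuple $(M_j(t))$
defines a local system ${\cal V}_t$ on $S$. The linear maps from ${\cal V}_t$ to
the sheaf of holomorphic functions which are $\lambda$-regular at all $a_j$ are
the sections of a holomorphic bundle $\E _t$ on $\PP ^1$. This is the Deligne
extension of the dual of ${\cal V}_t$. Differentiation is a logarithmic
connection on $\E _t$, with residues $f\mapsto fR_j$. Hence
$\deg \E _t=-\sum \tr R_j$. The bundles $\E _t$ form a bundle $\E$ over
$T\times \PP ^1$. Let $\pi _!\E \in K(T)$ be its index, i.e. the class of
$H^0(\E _t)-H^1(\E _t)$.

\begin{lm}\label{index}
For any choice of the numbers $\lambda _{j,\sigma}$, a neutral family is good if
and only if
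\begin{equation}\label{theta}
\ch \pi _!\E =\chi -\theta ~~{\rm with}~~\chi \in \Z ,~\theta \in H^2(T),~
\theta ^p\neq 0.
\end{equation}
\end{lm}

\pf Take a disc which is a thin neighbourhood of the union of the paths from
$x_0$ to the points $a_j$. Outside the disc $\E ^*$ is identified with $V$ by
the flat sections. Inside, identify it with $V$ by the flat sections along the
paths and by the frames $z^{-R_j}$ near the points $a_j$. In the latter frames a
flat section has coordinates $z^{R_j}v$. So the clutching loop along the
boundary is, up to orientation, the product of the factors
$P_j(s)=\exp (2\pi isR_j)$, which run from $I$ to $M_j$ one after another. It is
homotopic to (\ref{loop}).

By the index theorem for families \cite{AS}, $\ch \pi _!\E$ is the integral over
$\PP ^1$ of $\ch \E \cdot (1+[pt])$. As $V$ is neutral, its components of
positive degree are, up to signs, those of $\beta (g)$.\eop

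\section{Proof of Theorem \protect\ref{main}\label{proofmain}}

$1^0$. Conditions {\em i)} and {\em iii)} are evidently necessary. To obtain
{\em ii)}, apply Lemmas~\ref{exponents} and \ref{cone} to the solution space of
the equation, with numbers $\lambda _{j,\sigma}$ whose real parts are
sufficiently negative.

$2^0$. Suppose that {\em i)} -- {\em iii)} hold, and take a good family from
Theorem~\ref{good}. Lowering all the numbers $\lambda _{j,\sigma}$ at $a_j$ by
$1$ twists $\E$ by ${\cal O}(a_j)$. As $T$ is compact, we can choose them so
that $H^1(\E _t)=0$ and $H^0(\E _t)\neq 0$ for all $t$, and so that every
prescribed exponent has the form $\lambda _{j,\sigma}+s$ with
$0\leq s\leq s_0$. The spaces $H^0(\E _t)$ then form a bundle $\HH$ over $T$ of
rank $\chi =n-\sum \tr R_j$. By (\ref{theta}) its total Chern class is
$e^{-\theta}$.

$3^0$. For each $(j,\sigma )$ let $k_s$ be the prescribed multiplicity of
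$\lambda _{j,\sigma}+s$. By {\em ii)} and Lemma~\ref{cone} the cone of
Remark~\ref{bound} is defined. From now on $Z$ is the product of these cones over
all $(j,\sigma )$, and $\Gamma$ is the product of the corresponding groups of
automorphisms. By Lemma~\ref{cone}, (\ref{fuchs}) and (\ref{defp}), the
codimension of $Z$ equals
\begin{equation}\label{count}
c=\sum _{j,i}e_{j,i}-\sum _j\tr R_j-\sum _j\langle \mu _j\rangle =\chi -1+p.
\end{equation}
The jets $(f_{\sigma ,s})_{s\leq s_0}$ at all the points $a_j$ define a linear
map
\[ \HH \rightarrow J=\bigoplus _{j,\sigma}(V_{j,\sigma}^*)^{s_0+1}.\]
The classes of the $M_j$ are constant, so $J$ has structure group $\Gamma$.
Hence each fibre of $J$ contains a well-defined copy of $Z$.

$4^0$. {\em Some non-zero element of $\HH$ is mapped into $Z$.}

Suppose not. Let $P$ be the bundle of lines in $\HH$ and let
$h=c_1({\cal O}_P(1))$. The jet map is a section of $J\otimes {\cal O}_P(1)$, a
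bundle with structure group $\Gamma \times \C ^*$, and this section misses $Z$.
Therefore the equivariant fundamental class
$[Z]\in H^{2c}(B\Gamma \times B\C ^*)$ pulls back to zero on $P$.

The restriction of $[Z]$ to $B\C ^*$ is $\deg Z\cdot h^c$, with $\deg Z>0$. The
other terms of $[Z]$ lie in the ideal generated by $H^{>0}(B\Gamma )$. Modulo
its unipotent radical, $\Gamma$ is a product of general linear groups, one for
each $j$, $\sigma$ and each size $r$ of Jordan blocks. The bundle associated
with such a factor has, up to duality, the class $2K_r-K_{r-1}-K_{r+1}$, where
$K_r=\Ker (M_j-\sigma )^r$. It is neutral. Hence the other terms pull back to
zero, and $h^c=0$ on $P$.

But by (\ref{count}) the direct image of $h^c$ on $T$ is the $p$-th Segre class
of $\HH$. This class equals $\theta ^p/p!\neq 0$, a contradiction.

$5^0$. We have obtained, for some $t$, a non-zero $\lambda$-regular map $y$ from
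${\cal V}_t$ to the holomorphic functions on $S$, with jets in $Z$. Its kernel
is a local subsystem, so $y$ is injective. Its image is therefore the solution
sheaf of an irreducible Fuchsian equation of order $n$ with monodromy operators
$M_j(t)\in C_j$.

Suppose that this equation has $k'$ singular points in $S$. The solutions are
holomorphic at such a point and their Wronskian vanishes there. So the exponents
at the point have a sum greater than $n(n-1)/2$. By Remark~\ref{bound}, the sum
of the exponents at $a_j$ exceeds the prescribed one by a non-negative integer.
Compare the Fuchs relation for these $k+k'$ points with {\em i)}. It follows
that $k'=0$ and that all the excesses vanish. By Remark~\ref{bound} again, the
exponents are the prescribed ones.\eop

\begin{rem}
Step $4^0$ is modelled on the proof, due to Kempf and to Kleiman and Laksov, of
the existence of special divisors on a curve; see \cite[Chapter VII]{ACGH}.
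\end{rem}

\section{Reduction of Theorem \protect\ref{good} to the case
$\sum r_j\geq 2n$\label{reduction}}
\subsection{Middle convolution of a family}

We use the middle convolution of Katz \cite{Ka}, \cite{DR}. The form convenient
here rests on the identity of Killing and Coxeter, as in \cite{Bo}. What has to
be added is that the operation preserves the class of a family.

Let a neutral family with $n\geq 2$ be given. For $j<k$ set $W_j=\im (M_j-I)$
and write $M_j=I+u_jv_j$, where $u_j:W_j\rightarrow V$ is the inclusion and
$v_j:V\rightarrow W_j$ is surjective. Set $W=\bigoplus W_j$, and let
$u:W\rightarrow V$ and $v:V\rightarrow W$ have the components $u_j$ and $v_j$.
By irreducibility $u$ is surjective, $v$ is injective, and at least two of the
$W_j$ are non-zero. Decompose $X=vu$ into its strictly lower triangular,
diagonal and strictly upper triangular block parts: $X=X_-+X_0+X_+$. Expanding
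the product one finds, for $c\in \C$,
\begin{equation}\label{killing}
(I+cu_1v_1)\ldots (I+cu_{k-1}v_{k-1})=I+uB(c),\qquad B(c)=c(I-cX_+)^{-1}v.
\end{equation}
On the other hand,
\begin{equation}\label{triang}
I+B(c)u=(I-cX_+)^{-1}(I+cX_0+cX_-).
\end{equation}
Set $G=I+B(1)u$. The map $B(1)$ identifies $M_k^{-1}=I+uB(1)$ with the
restriction of $G$ to $\im (G-I)$. The diagonal blocks of $I+X_0$ are the
restrictions of the $M_j$ to $W_j$. By Lemma~\ref{restrict} these blocks and $G$
are neutral.

For $\zeta \in \C ^*$ set
\[ X'=X_++\zeta (I+X_0+X_-)-I=(I-X_+)(\zeta G-I).\]
This operator has constant rank $n'$. Set $V'=\im X'$ and write $X'=v'u'$, with
$u':W\rightarrow V'$ surjective and $v'$ the inclusion. Define
$M_j'=I+u_j'v_j'$ for $j<k$. These operators are invertible because
$I+v_j'u_j'=\zeta M_j|_{W_j}$ is. Define $M_k'$ by (\ref{prod}).

\begin{prop}\label{mc}
The operators $M_j'$ form a neutral family. Their conjugacy classes depend only
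on $\zeta$ and on the classes $C_j$. The new family has the same number $p$ and
the same class as the given one. If $n'\geq 2$, then the same operation with
$\zeta ^{-1}$ restores the given family.
\end{prop}

\pf

$1^0$. We work first at one point of $T$. Call a subspace of $W$ graded if it is
a sum of subspaces of the $W_j$. If such a subspace $W''$ is $X$-invariant, then
$uW''$ is invariant for all $M_j$. So $uW''$ is $0$ or $V$, whence $W''$ is $0$
or $W$. A graded subspace is invariant for an operator exactly if it is
invariant for all its blocks. Hence $X'$ has no non-trivial invariant graded
subspace either.

The graded subspaces $\Ker u_j'\subset W_j$ and $\bigoplus \im v_j'$ are
$X'$-invariant. The first is not $W$, so $u_j'$ is injective. The second is
therefore not $0$, so the maps $v_j'$ are surjective. If $V''\subset V'$ is
invariant for all $M_j'$, then $\bigoplus v_j'V''$ is $X'$-invariant. If it is
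$0$, then $V''=0$. If it is $W$, then $V''\supset \sum u_j'W_j=V'$. Thus the new
tuple is irreducible.

$2^0$. By $1^0$, the bundles $W_j$ and the operators $X$, $I+X_0$, $G$ of the
new family are identified with $W_j$, $X'$, $\zeta (I+X_0)$, $\zeta G$. This
gives the last assertion. Apply Lemma~\ref{restrict} to $\zeta G$, and then to
the $M_j'$ with $j<k$. It shows that all $M_j'$ are neutral, with classes
determined by $\zeta$ and the $C_j$. Denote by $d(\cdot )$ the dimension of a
conjugacy class. The same lemma gives
\[ 2p-2=d(G)+\sum _{j<k}\left( d(M_j|_{W_j})-2(\rk W_j)^2\right) ,\]
so $p$ is preserved.

$3^0$. Choose a path $c(s)$ from $0$ to $1$ in $\C$ along which
$I+c(M_k^{-1}-I)$ and all $I+c(M_j-I)$ are invertible. By (\ref{killing}), the
class of the family is that of the loop $I+uB_s$, where $B_s$ runs first through
$B(c(s))$ and then through $c(1-s)B(1)$. One has
\[ \begin{pmatrix}I&u\\0&I\end{pmatrix}
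\begin{pmatrix}I+uB_s&0\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\-B_s&I\end{pmatrix}=
\begin{pmatrix}I&0\\-B_s&I\end{pmatrix}
\begin{pmatrix}I&0\\0&I+B_su\end{pmatrix}
\begin{pmatrix}I&u\\0&I\end{pmatrix},\]
and the unipotent factors are contractible loops. Hence the class of the family
is $\beta (I+B_su)$.

$4^0$. By (\ref{triang}), the loop $I+B_su$ has the following form. Its first
half is $Q_+(s)^{-1}Q_-(s)$. Here $Q_+$ is a block upper unitriangular path from
$I$ to $I-X_+$, and $Q_-$ is a block lower triangular path from $I$ to
$I+X_0+X_-$ whose diagonal blocks are polynomial paths in those of $I+X_0$. Its
second half is a polynomial path in $G$ from $G$ to $I$.

All loops of this form have the same class $\beta$. This follows from
(\ref{polyloop}), since the off-diagonal blocks vary in contractible spaces. Let
$\zeta (s)$ be a path from $1$ to $\zeta$ in $\C ^*$. Multiply the first half by
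$\zeta (s)$ and the second one by $\zeta (1-s)$. This does not change the
homotopy class, and the result is a loop of the same form for the new family.
Hence the two classes coincide.\eop

\subsection{The induction}

We prove Theorem~\ref{good} by induction on $n$. We may assume that $p\geq 1$,
hence $n\geq 2$. Multiplying the $M_j$ by constants with product $1$ preserves
good families. So we may assume that $\rk (M_j-I)=r_j$ for $j<k$.

Suppose that $\sum r_j<2n$. Take one solution of the DSP and choose $\zeta$ with
$\rk (\zeta M_k^{-1}-I)=r_k$. As $M_k^{-1}$ is a restriction of $G$, one has
$\dim \Ker (\zeta G-I)\geq n-r_k$. Therefore
\[ n'\leq (r_1+\ldots +r_{k-1})-(n-r_k)<n.\]
The DSP is solvable for the classes $C_j'$ of the $M_j'$, and $n'\geq 2$ because
$p\geq 1$. By induction there is a good family for the classes $C_j'$. By
Proposition~\ref{mc}, the operation with $\zeta ^{-1}$ turns it into a good
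family for the classes $C_j$.

There remains the case $\sum r_j\geq 2n$. We write $m_j=m_{j,1}$ for the number
of parts of $\mu _j$. The inequality then reads
\begin{equation}\label{fund}
m_1+\ldots +m_k\leq (k-2)n.
\end{equation}

\section{Proof of Theorem \protect\ref{good} when
$\sum r_j\geq 2n$\label{deformation}}
\subsection{Connections with a parameter}

Kostov \cite{Ko1} deforms tuples of nilpotent matrices of types $\mu _j$ with
trivial centralizer into tuples with corresponding Jordan forms. We do the same
for connections on non-trivial bundles, and for a whole compact family at once.

Fix the numbers $\lambda _{j,\sigma}$ and write $\lambda _{j,\nu}$ for the one
which belongs to $\xi _{j,\nu}$. Set $D=a_1+\ldots +a_k$ and
$d_0=-\sum _{j,\nu}m_{j,\nu}\lambda _{j,\nu}\in \Z$.

\begin{defi}
Let $\hbar \in \C$. An {\em $\hbar$-connection} is a holomorphic bundle $E$ on
$\PP ^1$ with a map $\nabla :E\rightarrow E\otimes \Omega (D)$ and flags
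$E_{a_j}=F_j^0\supset \ldots \supset F_j^{w_j}=0$ such that
\[ \nabla (fs)=f\nabla s+\hbar \, s\otimes df,\qquad
(\Res _{a_j}\nabla -\hbar \lambda _{j,\nu})F_j^{\nu -1}\subset F_j^{\nu}.\]
Its {\em multiplicities} are the numbers $\dim F_j^{\nu -1}/F_j^{\nu}$. It is
{\em admissible} if its multiplicities are $m_{j,\nu}$, its degree is $d_0$, all
the above inclusions are equalities, and all its endomorphisms are scalar.
\end{defi}

Let the connection be admissible. If $\hbar =0$, then it is a Higgs bundle with
nilpotent residues of types $\mu _j$, and the flags consist of the images of
their powers. Let $\hbar \neq 0$. By the additive form of (\ref{ranks}), the
residues of $\nabla /\hbar$ are conjugate to the $R_j$. Their eigenvalues do not
differ by non-zero integers. So $E$ is the bundle attached in
Section~\ref{families} to a solution of (\ref{prod}) with $M_j\in C_j$. This
solution is reducible exactly if $E$ has a non-trivial invariant subbundle.

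Fix an integer $b$. Let $Y$ be the scheme, of finite type, of admissible
$\hbar$-connections ($\hbar \in \C$) for which $E(b)$ is globally generated,
endowed with a basis of $H^0(E(b))$. The group $GL(\rho )$, where
$\rho =h^0(E(b))$, acts on $Y$ and on its universal family. We say that an
admissible $0$-connection is a {\em limit of reducible ones} if, for some $b$, it
lies in the closure of the set of reducible points of $Y$ with $\hbar \neq 0$.

\begin{lm}\label{smooth}
The morphism $\hbar :Y\rightarrow \C$ is smooth.
\end{lm}

\pf This is the usual deformation argument; compare with \cite{IS} for
$\hbar =1$. Let ${\cal P}$ be the sheaf of endomorphisms of $E$ which preserve
the flags, and let ${\cal P}^+$ be the sheaf of those which send each
$F_j^{\nu -1}$ into $F_j^{\nu}$. Consider a small extension of local Artin
algebras over $\C [\hbar ]$. An $\hbar$-connection lifts along it locally on
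$\PP ^1$. The obstruction to a global lifting lies in the second hypercohomology
of the complex $[\nabla ,\cdot ]:{\cal P}\rightarrow {\cal P}^+\otimes \Omega (D)$.

This complex is its own Serre dual, and its zeroth hypercohomology consists of
the scalars. Hence the trace maps the second hypercohomology isomorphically onto
$H^1(\Omega )$. The trace of the obstruction is the obstruction to lifting
$\det E$ with residues $\hbar \tr R_j$. It vanishes, because a line bundle of
degree $d_0$ has such a connection whenever the sum of the residues is
$-\hbar d_0$. Bases of sections lift because $H^1(E(b))=0$.\eop

\begin{lm}\label{limit}
Let $(E,\varphi )$ be a limit of reducible connections. Then there are a germ of
a smooth curve $(\Delta ,0)$, a function $\hbar \not\equiv 0$ on it with
$\hbar (0)=0$, and two families $N'$, $N''$ of $\hbar$-connections of positive
rank over $\Delta$ with the following properties. Their multiplicities add up to
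$m_{j,\nu}$. The product of the characteristic polynomials of the Higgs bundles
$N_0'$ and $N_0''$ is that of $\varphi$.
\end{lm}

\pf Let $\hbar \neq 0$ and endow an invariant subbundle with the induced flags,
of multiplicities $m_{j,\nu}'$. Its degree is
$-\sum m_{j,\nu}'\lambda _{j,\nu}$, which takes finitely many values. So these
subbundles lie in finitely many relative Quot schemes, which are projective over
$Y$. By curve selection we obtain a family $\tilde{E}$ over $\Delta$ with special
fibre $E$, and an invariant subsheaf $N'$ with $\tilde{E}/N'$ flat over $\Delta$.
Over $\Delta \setminus 0$ it is a subbundle with constant multiplicities.

The sheaf $N'$ is locally free. So is the double dual $N''$ of $\tilde{E}/N'$,
which differs from $\tilde{E}/N'$ only at finitely many points of the surface
$\Delta \times \PP ^1$. Both inherit $\nabla$. The induced flags extend over $0$
because flag varieties are complete, and the conditions on the residues are
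closed. The assertion on the characteristic polynomials can be checked at a
general point of $\PP ^1$.\eop

\subsection{Proof of the theorem itself}

The following lemma is proved in Section~\ref{spectral}.

\begin{lm}\label{higgs}
Suppose that the DSP is solvable and that (\ref{fund}) holds. Then there is an
algebraic family $(\E ,\varphi )$ of admissible $0$-connections over a smooth
connected projective variety $T$ such that

{\em a)} each pair $(\E |_{T\times a_j},\Res _{a_j}\varphi )$ is isomorphic, as a
smooth bundle with an endomorphism, to a constant one;

{\em b)} condition (\ref{theta}) holds;

{\em c)} no member of the family is a limit of reducible connections.
\end{lm}

$1^0$. Take this family and choose $b$ so that all $\E _t(b)$ are globally
generated. Let $\tilde{T}\rightarrow T$ be the bundle of unitary frames of the
spaces $H^0(\E _t(b))$, for some Hermitian metric. It is compact, and it is
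mapped $U(\rho )$-equivariantly into the fibre $\hbar =0$ of $Y$.

By Lemma~\ref{smooth} there is a real vector field on $Y$ which projects to the
unit field in the direction of the real $\hbar$-axis. By averaging we make it
$U(\rho )$-invariant. Move the map $\tilde{T}\rightarrow Y$ along its flow for a
short time $\varepsilon$, pull back the universal family and divide by
$U(\rho )$. The result is a smooth family of admissible $\hbar$-connections over
$T\times [0,\varepsilon ]$, which is the given one for $\hbar =0$.

$2^0$. Fix a small $\hbar >0$. The monodromy gives a bundle $V$ over $T$ with
automorphisms $M_j\in C_j$. By {\em c)} and compactness, the tuple is irreducible
at every point.

The bundles $F_j^{\nu}$ over $T$ are trivial for $\hbar =0$ by {\em a)}, hence
they are trivial for our $\hbar$. The bundle dual to $\Ker (M_j-\sigma )^r$ is
the cokernel of $(\Res _{a_j}\nabla -\hbar \lambda _{j,\sigma})^r$. It has a
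filtration whose quotients are isomorphic to $F_j^{\nu -1}/F_j^{\nu}$, for the
first $r$ indices $\nu$ with $\xi _{j,\nu}=\sigma$ (or for all of them, if there
are fewer). So the family is neutral.

The topological type of the bundle over $T\times \PP ^1$ does not depend on
$\hbar$. By {\em b)} and Lemma~\ref{index} the family is good.\eop

\section{Proof of Lemma \protect\ref{higgs}\label{spectral}}

We use direct images of bundles on spectral curves, as in \cite{BNR}. The orders
of vanishing and the degrees $N_i$ considered below also occur in \cite{Os},
\cite{BDD}, and in the applications of spectral curves to the DSP in \cite{We},
\cite{LL}. We prove what we need about them.

\subsection{Characteristic polynomials}

Let $\mu =(\mu _1,\ldots ,\mu _k)$ be any tuple of partitions of $n$, and define
$p(\mu )$ by (\ref{defp}). For $1\leq i\leq n$ let $\ell _j(i)$ be the least $s$
for which the $s$ greatest parts of $\mu _j$ have a sum $\geq i$. Set
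\[ {\cal B}(\mu )=\bigoplus _{i=1}^nH^0\Big( \Omega (D)^i
\big( -\sum _j\ell _j(i)a_j\big) \Big) ,\qquad N_i=(k-2)i-\sum _j\ell _j(i).\]
Thus $N_i$ is the degree of the $i$-th line bundle. We identify a point $(c_i)$
of ${\cal B}(\mu )$ with the polynomial $F=y^n+c_1y^{n-1}+\ldots +c_n$, where $y$
is the tautological section on the total space of $\Omega (D)$. Inequality
(\ref{fund}) says that $N_n\geq 0$.

\begin{defi}
The tuple $\mu$ is {\em special} if

-- all parts of $\mu _j$ are equal to one number $l_j$, for each $j$;

-- the numbers $l_j>1$ are $(2,2,2,2)$, $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$;

-- $n=ml$, where $l=\max l_j$ and $m\geq 2$.

It is {\em almost special} if it arises from a special tuple by replacing one
partition $(l,\ldots ,l)$ by $(l+1,l,\ldots ,l,l-1)$.
\end{defi}

These are the exceptional tuples found by Kostov for nilpotent matrices, see
\cite{Ko1}, \cite{Ko2}. One has $p=1$ for the special and $p=m$ for the almost
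special ones.

\begin{lm}\label{dimB}
Let (\ref{fund}) hold. Then $\dim {\cal B}(\mu )=m$ if $\mu$ is special, and
$\dim {\cal B}(\mu )=p(\mu )$ otherwise.
\end{lm}

\pf One has $N_1=-2$ and $\sum _i\ell _j(i)=\langle \mu _j\rangle +n$. By
(\ref{defp}) this gives $\sum _{i\geq 2}(N_i+1)=p(\mu )$. So
$\dim {\cal B}(\mu )=p(\mu )$ if $N_i\geq -1$ for all $i\geq 2$.

Set $s_j=\ell _j(i)-1$. The $s_j$ greatest parts of $\mu _j$ have a sum which is
at most $i-1$ and at least $s_jn/m_j$. Hence $s_j\leq (i-1)m_j/n$, and
(\ref{fund}) gives $N_i\geq -2$. Suppose that $N_i=-2$ for some $i\geq 2$. Then
all these inequalities and (\ref{fund}) are equalities, and $0<s_j<m_j$. So all
parts of $\mu _j$ equal $l_j=n/m_j$, each $l_j$ divides $i-1<n$, and
$\sum (1-1/l_j)=2$. This means that $\mu$ is special.

For special $\mu$ one has $N_i=\sum _j(i/l_j-\lceil i/l_j\rceil )$. This is $0$
if $l$ divides $i$ and is negative otherwise.\eop

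Let $F\in {\cal B}(\mu )$ define a reduced curve, and let $c_n\neq 0$. Denote by
$f:\Sigma \rightarrow \PP ^1$ the normalization of this curve. For a line bundle
$L$ on $\Sigma$, multiplication by $y$ makes $f_*L$ a Higgs bundle with
characteristic polynomial $F$. Its residues are nilpotent. Their types $\mu _j'$
do not depend on $L$.

\begin{lm}\label{types}
One has $\mu _j'\leq \mu _j$ for all $j$, and $F\in {\cal B}(\mu ')$.
\end{lm}

\pf

$1^0$. At a point $x$ of $\Sigma$ over $a_j$ let $e_x$ be the ramification index
and let $o_x$ be the order of $y$. The $r$-th power of the residue has rank
$\sum _x\max (0,e_x-ro_x)=i-rs$, where $i$ and $s$ are the sums of the $e_x$ and
of the $o_x$ over the points with $o_x/e_x<1/r$. Suppose that $i>0$. These points
give the $i$ roots of $F$ of least order in $z$, so $c_i$ has order exactly $s$
at $a_j$. Hence $s\geq \ell _j(i)$, i.e. the $s$ greatest parts of $\mu _j$ have a
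sum $\geq i$. Thus $i-rs$ does not exceed the rank of the $r$-th power of a
nilpotent matrix of type $\mu _j$. This gives $\mu _j'\leq \mu _j$.

$2^0$. Near $a_j$ write the Higgs field as $(J+z\Phi (z))dz/z$, with $J$ a Jordan
matrix of type $\mu _j'$. Consider a non-zero monomial of a principal minor of
size $i$ which has $s$ factors from $z\Phi$. The other factors arrange its $i$
indices in $s$ chains, each inside one Jordan block. So the $s$ greatest parts of
$\mu _j'$ have a sum $\geq i$. This is the required bound for the order of
$c_i$.\eop

\subsection{Tuples which are neither special nor almost special}

Let $F$ be a general point of ${\cal B}(\mu )$. As $N_n\geq 0$, one has
$c_n\neq 0$, and the linear system spanned by $y^n$ and ${\cal B}(\mu )$ has no
base point over $S$. By Bertini's theorem the curve $F=0$ is smooth over $S$.

$1^0$. {\em One has $\mu '=\mu$.}

By Lemma~\ref{types}, $F\in {\cal B}(\mu ')\subset {\cal B}(\mu )$. There are
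finitely many tuples $\mu '$ and $F$ is general, so
${\cal B}(\mu ')={\cal B}(\mu )$. As $c_n\neq 0$, the tuple $\mu '$ satisfies
(\ref{fund}). Suppose that $\mu '\neq \mu$. Then
$p(\mu ')<p(\mu )=\dim {\cal B}(\mu ')$. By Lemma~\ref{dimB}, $\mu '$ is special
and
\[ \sum _j(\langle \mu _j'\rangle -\langle \mu _j\rangle )=p(\mu )-p(\mu ')=m-1.\]
A partition strictly greater than $(l_j,\ldots ,l_j)$ is
$\geq (l_j+1,l_j,\ldots ,l_j,l_j-1)$. So it contributes at least
$n/l_j-1\geq m-1$ to the sum. It contributes exactly $m-1$ only if it is this
partition and $l_j=l$. Hence $\mu$ is almost special, which is excluded.

$2^0$. {\em The polynomial $F$ is irreducible.}

If the linear system maps the surface onto a surface, this is Bertini's theorem.
If not, then the functions $c_i/y^i$ generate a field of transcendence degree
$1$. This field contains $c_n/y^n$, so it contains no non-constant function on
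$\PP ^1$. Hence $N_n=0$, and $c_i^n/c_n^i$ is constant for all $i$.

Let $l$ be the least positive integer for which all $lm_j/n$ are integers, and
set $m=n/l$. Let $\omega$ be a section of $\Omega (D)^l$ with divisor
$\sum (lm_j/n)a_j$. A non-zero $c_i$ is a constant multiple of a power of
$\omega$. All the powers $\omega ^s$, $1\leq s\leq m$, occur, because
$\ell _j(ls)\leq lsm_j/n$. So $p=\dim {\cal B}(\mu )=m$, and $F$ is a product of
$m$ factors $y^l-b\omega$, $b\in \C ^*$. These are irreducible by the minimality
of $l$.

All the factors give the same Jordan blocks. By $1^0$, all $m_{j,\nu}$ are then
divisible by $m$. By (\ref{defp}), $m^2$ divides $p-1=m-1$. Hence $m=1$.

$3^0$. {\em The genus of $\Sigma$ is at least $p$.}

For $(\dot{c}_i)\in {\cal B}(\mu )$ set $\dot{F}=\sum \dot{c}_iy^{n-i}$. The ratio
$\dot{F}/F_y$ is a rational section of $f^*\Omega (D)$, i.e. a meromorphic
$1$-form on $\Sigma$. It vanishes identically only if $\dot{F}=0$. It is
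holomorphic over $S$ because the curve is smooth there.

For small $\tau$ the discriminants of $F+\tau \dot{F}$ and of $F$ have the same
order at $a_j$, since $F$ is general. So the roots of $F+\tau \dot{F}$ stay
distinct in a fixed punctured disc around $a_j$. They are therefore holomorphic
functions of $\tau$ and of a root of $z$, and they vanish for $z=0$. Their
derivatives in $\tau$ at $\tau =0$ equal $-\dot{F}/F_y$, and they vanish for
$z=0$ as well. Hence the form has no pole over $a_j$. We have embedded
${\cal B}(\mu )$ into the space of holomorphic $1$-forms on $\Sigma$.

$4^0$. Let $T=\Pic ^d(\Sigma )$, with $d$ such that the direct images have degree
$d_0$. Let $\LL$ be a Poincar\'e bundle on $T\times \Sigma$ which is trivial over
one point of $\Sigma$. Set $\E =f_*\LL$, with $\varphi$ the multiplication by
$y$. The residues have types $\mu _j$ by $1^0$. By $2^0$, an endomorphism
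commuting with $\varphi$ is a function on $\Sigma$ without poles, hence a scalar.
So the members of the family are admissible.

For every $x\in \Sigma$ the bundle $\LL |_{T\times x}$ is topologically trivial.
The group of units of $\C [t]/(t^e)$ is the product of $\C ^*$ and of a
contractible group. So a smooth trivialization extends to any infinitesimal
neighbourhood of $x$. This gives {\em a)}.

One has $\ch \pi _!\LL =\chi -\theta$, where $\theta$ is the class of the theta
divisor \cite[VIII.2]{ACGH}. By $3^0$, $\theta ^p\neq 0$. This is {\em b)}.
Property {\em c)} follows from $2^0$ and Lemma~\ref{limit}.

\subsection{Special tuples}

In this subsection and in the next one $\omega$ is a section of $\Omega (D)^l$
with divisor $\sum (l/l_j)a_j$. Let $f:\Sigma \rightarrow \PP ^1$ be the
normalization of the curve $y^l=\omega$. It is an elliptic curve. At each point
over $a_j$ the ramification index is $l_j$ and $y$ has a simple zero. Let
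$\delta$ be the vector with $\delta _{j,\nu}=l(1-\nu /l_j)$ for $\nu \leq l_j$.
It is the minimal imaginary root of an extended Dynkin diagram. All its positive
multiples are roots with $p=1$. One has
\[ \xi ^{\delta}=\exp (2\pi i\Lambda ),\qquad
\Lambda =\sum _j\frac{l}{l_j}\sum _{\nu =1}^{l_j}\lambda _{j,\nu}.\]

\begin{lm}\label{balanced}
Let the characteristic polynomial of a $0$-connection be a product of $m'$
factors $y^l-b\omega$, $b\in \C ^*$. Suppose that its multiplicities at $a_j$
vanish for $\nu >l_j$. Then the other ones equal $m'l/l_j$.
\end{lm}

\pf The residue maps $F_j^{\nu -1}$ into $F_j^{\nu}$, so no multiplicity exceeds
its corank. The corank is at most the order $m'l/l_j$ of the determinant at
$a_j$. The $l_j$ multiplicities have the sum $m'l$.\eop

Let $\mu$ be special. Then $\alpha =m\delta$ and $d_0=-m\Lambda$. The root of
unity $\xi ^{\delta}$ has order exactly $m$. Indeed, if its order were $r<m$, then
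the decomposition of $\alpha$ into $m/r$ copies of $r\delta$ would contradict
Theorem~\ref{dsp}. So $d_0$ is prime to $m$.

By \cite{At} there is a bundle ${\cal F}$ on $\Sigma$ of rank $m$ and degree
$d_0+ml$ with only scalar endomorphisms. Its direct image has degree $d_0$. Take
$T=\Pic ^0(\Sigma )$ and $\E =f_*({\cal F}\otimes \LL )$, with $\LL$ and
$\varphi$ as before. The residues have types $\mu _j$. An endomorphism commuting
with $\varphi$ is linear over the functions on $\Sigma$, hence scalar. Property
{\em a)} holds as before. Property {\em b)} holds because
$\ch \pi _!\E =\chi -m\theta$ and $p=1$.

Suppose that {\em c)} fails. By Lemmas~\ref{limit} and \ref{balanced} there is an
$\hbar$-connection, with $\hbar \neq 0$, whose multiplicities are $m'l/l_j$ for
some $0<m'<m$. Its degree $-m'\Lambda$ is an integer. This is impossible because
$\xi ^{\delta}$ has order $m$.

\subsection{Almost special tuples}

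$1^0$. Let the modified partition be $\mu _1$, say. Then $l_1=l$, and the
multiplicities at $a_1$ are $(m,\ldots ,m,m-1,1)$, with $l+1$ terms. One has
$\alpha =m\delta +\epsilon$, where $\epsilon$ is the simple root at the end of the
first leg. If $\xi ^{\delta}=1$, then $\xi ^{\epsilon}=1$, and the decomposition
$\alpha =\delta +\ldots +\delta +\epsilon$ contradicts Theorem~\ref{dsp} because
$p=m$. Hence
\begin{equation}\label{nonint}
\Lambda \notin \Z .
\end{equation}

$2^0$. Let $x_*$ be the only point of $\Sigma$ over $a_1$. Let $T$ be a product of
$m$ components of $\Pic (\Sigma )$, and let $\LL _1,\ldots ,\LL _m$ be their
Poincar\'e bundles, trivialized at $x_*$. Define $\E \subset \bigoplus f_*\LL _i$
as the sheaf of $m$-tuples of sections which take the same value at $x_*$. Choose
the components so that $\deg \E _t=d_0$. Let $\varphi$ act on the $i$-th summand
as $b_iy$, where the numbers $b_i^l$ are distinct and non-zero. It preserves $\E$
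because $y(x_*)=0$.

The residues at the points $a_j\neq a_1$ have types $\mu _j$. Near $x_*$ choose a
coordinate $t$ and a trivialization of $\Omega (D)$ so that $z=t^l$ and $y=t$.
The fibre of $\E$ at $a_1$ is graded by the powers of $t$. Its pieces are the
diagonal of $\C ^m$ in degree $0$, the space $\C ^m$ in the degrees
$1,\ldots ,l-1$, and $\C ^m$ modulo the diagonal in degree $l$. The residue raises
the degree by one and acts as ${\rm diag}(b_i)$. Its $l$-th power is non-zero
because the $b_i^l$ are distinct. So its type is $(l+1,l,\ldots ,l,l-1)$.

An endomorphism commuting with $\varphi$ is a constant on each summand, and the
condition at $x_*$ makes these constants equal. Thus the members of the family
are admissible. Property {\em a)} holds as before; at $x_*$ one extends the given
trivializations. One has $\ch \pi _!\E =\chi -(\theta _1+\ldots +\theta _m)$, where
$\theta _i$ is the class of a point of the $i$-th factor. As $p=m$, this gives
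{\em b)}.

$3^0$. Suppose that {\em c)} fails. Since $m_{1,l+1}=1$, one of the two families
of Lemma~\ref{limit} has last multiplicity $0$ at $a_1$. Call it $N$. The
characteristic polynomial of $N_0$ is a product of some of the factors
$y^l-b_i^l\omega$. Choose one of them, and let $E_1\subset N_0$ be the kernel of
$\varphi ^l-b_i^l\omega$. This is a subbundle of rank $l$. Endow $E_1$ and
$E_2=N_0/E_1$ with the induced flags. By Lemma~\ref{balanced}, the multiplicities
of $E_1$ at $a_j$ equal $l/l_j$, and those of $E_2$ equal $\rk E_2/l_j$.

Let ${\cal P}$ be the sheaf of maps $E_1\rightarrow E_2$ which preserve the flags,
and let ${\cal P}^+$ be the sheaf of those which send each $F_j^{\nu -1}$ into
$F_j^{\nu}$. The map
\begin{equation}\label{iso}
{\cal P}\rightarrow {\cal P}^+\otimes \Omega (D),\qquad
\psi \mapsto \varphi \psi -\psi \varphi ,
\end{equation}
is injective because the two characteristic polynomials are coprime. The length
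of ${\cal P}/{\cal P}^+$ is $\rk {\cal P}\cdot \sum 1/l_j=(k-2)\rk {\cal P}$. So
the two bundles in (\ref{iso}) have the same rank and the same degree, and
(\ref{iso}) is an isomorphism.

$4^0$. Let $\tau$ be a coordinate on $\Delta$. Locally on $\PP ^1$, split $N$
compatibly with the flags into two trivial bundles, the first of which reduces to
$E_1$ for $\tau =0$. Write $\nabla =\hbar d+(A_{rs})_{r,s=1,2}$. The deformations
of the subbundle $E_1$ together with its induced flags are the graphs of the
flag-preserving maps $\psi \equiv 0$ mod $\tau$. Such a graph is invariant exactly
if
\[ A_{22}\psi -\psi A_{11}+A_{21}-\psi A_{12}\psi +\hbar \, d\psi =0.\]
The left-hand side takes its values in ${\cal P}^+\otimes \Omega (D)$, and both
$A_{21}$ and $\hbar$ vanish for $\tau =0$. As (\ref{iso}) is an isomorphism, the
equation has a unique solution in formal power series in $\tau$. By uniqueness
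the local solutions agree.

Thus, modulo every power of $\tau$, the bundle $E_1$ extends to an
$\hbar$-connection with multiplicities $l/l_j$. The residue formula for its
determinant gives $\hbar \, (\deg E_1+\Lambda )=0$ in $\C [[\tau ]]$. As
$\hbar \not\equiv 0$, this contradicts (\ref{nonint}). So {\em c)} holds.

This completes the proof of Lemma~\ref{higgs}, and with it the proofs of
Theorems~\ref{good} and \ref{main}.\eop

\begin{thebibliography}{ACGH}
\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, {\em
Geometry of algebraic curves}, vol. I, Springer, 1985.
\bibitem[At]{At} M.F. Atiyah, Vector bundles over an elliptic curve, Proc. London
Math. Soc. 7 (1957), 414--452.
\bibitem[AS]{AS} M.F. Atiyah, I.M. Singer, The index of elliptic operators IV,
Ann. of Math. 93 (1971), 119--138.
\bibitem[BDD]{BDD} A. Balasubramanian, J. Distler, R. Donagi, Families of Hitchin
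systems and $N=2$ theories, arXiv:2008.01020.
\bibitem[BNR]{BNR} A. Beauville, M.S. Narasimhan, S. Ramanan, Spectral curves and
the generalised theta divisor, J. reine angew. Math. 398 (1989), 169--179.
\bibitem[Bo]{Bo} P. Boalch, From Klein to Painlev\'e via Fourier, Laplace and
Jimbo, Proc. London Math. Soc. 90 (2005), 167--208.
\bibitem[CBH]{CBH} W. Crawley-Boevey, A. Hubery, The Deligne-Simpson problem,
arXiv:2509.11998.
\bibitem[CBS]{CBS} W. Crawley-Boevey, P. Shaw, Multiplicative preprojective
algebras, middle convolution and the Deligne-Simpson problem, Adv. Math. 201
(2006), 180--208.
\bibitem[DR]{DR} M. Dettweiler, S. Reiter, An algorithm of Katz and its
application to the inverse Galois problem, J. Symbolic Comput. 30 (2000),
761--798.
\bibitem[ET]{ET} A. Eremenko, V. Tarasov, Fuchsian equations with three
non-apparent singularities, arXiv:1801.08529.
\bibitem[IS]{IS} M. Inaba, M.-H. Saito, Moduli of regular singular parabolic
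connections with given spectral type on smooth projective curves, J. Math. Soc.
Japan 70 (2018).
\bibitem[In]{In} E.L. Ince, {\em Ordinary differential equations}, Dover, 1956.
\bibitem[Ka]{Ka} N.M. Katz, {\em Rigid local systems}, Ann. of Math. Studies 139,
Princeton University Press, 1996.
\bibitem[Ko1]{Ko1} V.P. Kostov, On the Deligne-Simpson problem, Proc. Steklov
Inst. Math. 238 (2002), 148--185.
\bibitem[Ko2]{Ko2} V.P. Kostov, The Deligne-Simpson problem -- a survey,
J. Algebra 281 (2004), 83--108.
\bibitem[LL]{LL} J.C. Lee, S. Lee, Relative spectral correspondence for parabolic
Higgs bundles and Deligne-Simpson problem, arXiv:2509.08527.
\bibitem[Ma]{Ma} I.G. Macdonald, {\em Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.
\bibitem[Os]{Os} T. Oshima, {\em Fractional calculus of Weyl algebra and Fuchsian
differential equations}, MSJ Memoirs 28, 2012; arXiv:1102.2792.
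\bibitem[Po]{Po} V. Poberezhny, On special monodromy groups and Riemann-Hilbert
problem for Riemann equation, arXiv:math/0412115.
\bibitem[Sh]{Sh} C. Shu, The tame Deligne-Simpson problem, arXiv:2509.11841.
\bibitem[Si]{Si} C. Simpson, Products of matrices, Canadian Math. Soc. Conference
Proceedings 12 (1992), 157--185.
\bibitem[We]{We} X. Wen, Moduli spaces of homologically trivial parabolic (Higgs)
bundles on the projective line and an application to the Deligne-Simpson problem,
arXiv:2101.01913.
\end{thebibliography}
\end{document}
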